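# The vortex transition of a rotating trapped Bose gas near the condensation temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the phase boundary for vortices in a rotating, harmonically trapped Bose gas from the canonical $N$-body Gibbs state, for a soft repulsion of short range and scattering lengths $a/a_{ho}\ll N^{-5/9}$. Stringari's formula for the vortex temperature is recovered when $a/a_{ho}\ll N^{-2/3}$. It fails for larger $a$, where the thermal cloud acts as a particle reservoir, and we give the formula that replaces it. For $a/a_{ho}\gg N^{-2/3}$ the distance between the condensation and vortex temperatures tends to a positive value independent of $N$ and $a$. For fast rotation we compute this value exactly and show that the transition is of first order, with the condensate number rising by a factor $\sqrt2$.

---

Vortices in stirred atomic condensates have been studied extensively [1], and the Gross-Pitaevskii (GP) description of the rotating ground state has been derived from the many-body Hamiltonian [2]. Less is settled at finite temperature. The standard prediction, due to Stringari [3], is that a vortex is thermodynamically stable below

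$$
T_v=T_c(\omega)\left(1-\frac{a_{ho}}{Na}\,f\right)^{1/3},\qquad T_c(\omega)=T_c^0\left(1-\frac{\omega^2}{\omega_\perp^2}\right)^{1/3}. \tag{1}
$$

Here $T_c^0$ is the ideal-gas condensation temperature at rest, and $f$ is the value of $N_0a/a_{ho}$ at which a condensate of $N_0$ atoms acquires a vortex at $T=0$. Equation (1) combines this criterion with the ideal-gas condensate fraction. It has been compared with Popov theory [4] and with complex Langevin simulations [5]. The latter did not reach the critical region and left open how the vortex and condensation boundaries approach each other. Mean-field and semi-ideal models show that the chemical potential of the condensate increases the thermal depletion [6], but Ref. [3] argued that this effect drops out of $T_v$. The closest rigorous result is that of Deuchert, Seiringer and Yngvason [7], for general repulsive potentials, without rotation and with $Na/a_{ho}$ fixed.

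In this work we obtain the vortex line from the Gibbs state itself, allowing $Na/a_{ho}$ to grow with $N$. We show that the depletion does not drop out, and that for large $Na/a_{ho}$ it determines the line.

We use units $\hbar=m=k_B=1$ and $\omega_{ho}=(\omega_\perp^2\omega_z)^{1/3}=1$, and put $\beta=1/T$. Fix $0<\omega<\omega_\perp$. With $V=(\omega_\perp^2r_\perp^2+\omega_z^2z^2)/2$ and $E_0=\omega_\perp+\omega_z/2$, the one-body Hamiltonian in the rotating frame is

$$
h=\tfrac12p^2+V-\omega L_z-E_0=(\omega_\perp-\omega)n_++(\omega_\perp+\omega)n_-+\omega_zn_z , \tag{2}
$$

where $n_\pm,n_z$ are oscillator numbers and $L_z=n_+-n_-$. The $N$ bosons have the Hamiltonian

$$
H=\sum_ih_i+\hat W,\qquad \hat W=\sum_{i<j}v(x_i-x_j),\qquad v(x)=4\pi a\,\ell^{-3}w(x/\ell). \tag{3}
$$

The profile $w\ge0$ is radial and bounded, has integral 1, and is bounded below by a positive constant near the origin. We will have $a\ll\ell$, so that $a$ is the scattering length to leading order. We write $F_N$ for the canonical free energy and $\gamma_N$ for the one-body density matrix, of trace $N$.

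Normalize the condensate wave function by $\|\psi\|^2=aN_0$, and define

$$
\mathcal E_\omega[\psi]=\langle\psi,h\psi\rangle+2\pi\int|\psi|^4,\qquad e_\omega(n)=\min_{\|\psi\|^2=n}\mathcal E_\omega[\psi]. \tag{4}
$$

At $\omega=0$ the minimizer is unique up to a phase, positive and axially symmetric, and $e_0$ is strictly convex. The zero-temperature threshold is

$$
f=\inf\{n>0:\ e_\omega(n)<e_0(n)\}. \tag{5}
$$

This is the function of Ref. [3] whenever the first state to win is the centered vortex considered there. We do not assume that it is.

Two quantities characterize the ideal thermal cloud. With $\bar\omega^3=1-\omega^2/\omega_\perp^2$ they are

$$
\chi=\frac{\zeta(2)T^2}{\bar\omega^3},\qquad N_c(T)=\frac{\zeta(3)T^3}{\bar\omega^3}+\chi E_0 . \tag{6}
$$

The saturation number $N_c$ includes the known finite-size correction [8], and $\chi$ is the response of the thermal atom number to the chemical potential. We define $\kappa_N$ and $s_N$ by

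$$
\kappa_N=a\chi,\qquad N=N_c(T)+s_N\left(\chi+\frac1a\right). \tag{7}
$$

Thus $s_N$ measures the distance below the condensation point, and $\kappa_N$ is of order $aN^{2/3}$ near that point. We take $N,T\to\infty$ with

$$
a^3T^5\to0,\qquad \ell\to0,\qquad \ell^{-3}\left(a/T+a^3T^{7/2}\right)\to0, \tag{8}
$$

and with $\kappa_N\to\kappa\in[0,\infty]$ and $s_N\to s\in\mathbb R$. If $\kappa=0$ we require $s>0$. For $T\sim N^{1/3}$ the first condition reads $a\ll N^{-5/9}$. Throughout this range $\ell$ may be much smaller than the thermal wavelength, as it is for real atoms.

The condensate turns out to be governed by the functional

$$
\mathcal F_\omega[\psi]=\mathcal E_\omega[\psi]-s\|\psi\|^2+\frac{(\|\psi\|^2-s)^2}{2\kappa}. \tag{9}
$$

For $\kappa=\infty$ the last term is absent, and for $\kappa=0$ it stands for the constraint $\|\psi\|^2=s$.

**(I)** *In the limit (8),*

$$
a(F_N-F_*)\to\min\mathcal F_\omega , \tag{10}
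$$

*where $F_*$ is the free energy of the thermal cloud defined below Eq. (17). Every subsequence has a further subsequence along which, for all eigenfunctions $\varphi,\varphi'$ of $h$,*

$$
a\langle\varphi,\gamma_N\varphi'\rangle\to\int\langle\varphi,\psi\rangle\langle\psi,\varphi'\rangle\,d\pi(\psi), \tag{11}
$$

*with $\pi$ a probability measure on the minimizers of $\mathcal F_\omega$.*

The minimizers are nonzero exactly when $s>0$. On this scale, condensation therefore sets in at the temperature $T_*$ defined by $N_c(T_*)=N$.

Let $\eta$ be the vortex-free minimizer of $\mathcal F_0$, at the same $s$ and $\kappa$. We call $s$ *vortical* if $\min\mathcal F_\omega<\mathcal F_0[\eta]$. Since $\mathcal F_\omega=\mathcal F_0-\omega\langle\psi,L_z\psi\rangle$, every minimizer then carries positive angular momentum. Otherwise $\eta$ is a minimizer. It is the only one unless an arbitrarily small increase of $\omega$ makes $s$ vortical.

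Let $s_v(\omega,\kappa)$ be the infimum of the vortical $s$, the point first reached on cooling. Equation (7) converts it into our main result, with $s_v$ understood up to $o(1)$:

$$
\boxed{\,T_v=T_c(\omega)\left(1-\frac{(1+\kappa_N)\,s_v+\kappa_NE_0}{Na}\right)^{1/3}}\tag{12}
$$

Here $\kappa_N$ is evaluated at $T_v$. The threshold $s_v$ can be enclosed by zero-temperature data.

**(II)** *One has $0<f<\infty$, all sufficiently large $s$ are vortical, and*

$$
\frac{f+\kappa\,e_0(f)/f}{1+\kappa}\ \le\ s_v\ \le\ \frac{f+\kappa\,e_0'(f)}{1+\kappa}. \tag{13}
$$

*The condensate number $\|\psi\|^2$ of the minimizers is nondecreasing in $s$.*

The quantities $e_0(f)/f$ and $e_0'(f)$ are the energy per particle and the chemical potential of the vortex-free condensate at threshold. They differ by at most a factor 2.

For $\kappa=0$, Eq. (13) gives $s_v=f$, and Eq. (12) reduces to Eq. (1). For $\kappa>0$ the two disagree, even after the finite-size term $\kappa_NE_0$ is included in Eq. (1). Expanding $N_c$ around $T_*$ gives

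$$
T_*-T_v\ \to\ \frac{\zeta(2)}{3\zeta(3)}\left(1+\frac1\kappa\right)s_v , \tag{14}
$$

whereas Eq. (1) predicts the distance $[\zeta(2)/3\zeta(3)]f/\kappa$ between the two transitions. That prediction vanishes for $a\gg N^{-2/3}$. The true distance tends instead to $0.456\,s_v(\omega,\infty)>0$, which depends only on the trap and on $\omega$. In particular, the two boundaries do not meet at any $\omega<\omega_\perp$ in this regime.

The cancellation invoked in Ref. [3] concerns the difference of the chemical potentials with and without a vortex. This is the $N$-derivative of the free-energy difference, and it does not locate the zero of that difference.

For fast rotation the line can be found exactly. Let $\varphi_k$ be the normalized state with $n_+=k$ and $n_-=n_z=0$.

**(III)** *Fix $\kappa\in(0,\infty]$ and let $\delta=\omega_\perp-\omega\to0$, after $N\to\infty$. Then*

$$
\left(1+\frac1\kappa\right)s_v=\frac{\delta}{1-r}\,[1+o(1)],\qquad r=\left(\frac{\kappa+\sqrt{2\pi}}{2\kappa+\sqrt{2\pi}}\right)^{1/2}. \tag{15}
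$$

*For small $\delta$ the transition is of first order. At $s=s_v$ the state $\eta$ coexists with a minimizer containing a singly quantized vortex. The normalized wave function of this minimizer tends to $\varphi_1$, and its atom number exceeds that of $\eta$ by the factor $1/r+o(1)$.*

For $\kappa=\infty$, restoring units, this gives

$$
k_B(T_*-T_v)\simeq(2+\sqrt2)\,\frac{\zeta(2)}{3\zeta(3)}\,\hbar(\omega_\perp-\omega)\simeq1.56\,\hbar(\omega_\perp-\omega),
$$

and the condensate number jumps by the factor $\sqrt2$. For $\kappa\to0$, Eq. (15) gives $s_v\simeq\sqrt{8\pi}\,\delta$, the weak-coupling value of $f$ in Ref. [3].

By (II), any jump of the condensate number on cooling is upward. The perturbative estimate in Eq. (9) of Ref. [3] has the opposite sign when it is evaluated with the laboratory-frame shift of the chemical potential. In the rotating frame $\hbar\omega$ must be subtracted from that shift.

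We now prove (I), beginning with the thermal cloud. Constants may depend on the trap, on $\omega$, on $w$ and on the fixed parameters introduced below, but not on $N$. Note that (8) implies $aT^{8/5}\to0$ and $\beta\|v\|_\infty\to0$. We write $\|\psi\|_*^2=\langle\psi,(h+1)\psi\rangle$. Since

$$
h+E_0\ge(1-\omega/\omega_\perp)H_{\rm osc},\qquad H_{\rm osc}=\tfrac12p^2+V,
$$

this norm controls $\int(1+x^2)|\psi|^2$, and its bounded sets are precompact in $L^2\cap L^4$.

Fix $\Lambda\ge|s|+2$, let $P$ project on $h\le\Lambda$, and put $Q=1-P$. For $|\mu|\le\Lambda-1$ consider the ideal grand-canonical gas in the modes $Q$. It has density matrix $\gamma_\mu=Q(e^{\beta(h-\mu)}-1)^{-1}$, density $\rho_\mu$, atom number $N_T(\mu)$ and grand potential $\Omega(\mu)$. Its mean interaction energy is

$$
W_T(\mu)=\tfrac12\iint v(x-y)\left[\rho_\mu(x)\rho_\mu(y)+|\gamma_\mu(x,y)|^2\right].
$$

For $t\le1$, Eq. (2) gives

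$$
{\rm tr}\,Qe^{-t(h-\mu)}=\frac{1+t(\mu+E_0)}{(t\bar\omega)^3}+O(1/t),
$$

and for $t\ge1$ the trace is $O(e^{-t})$. On the range of $Q$ we have $h-\mu\ge cH_{\rm osc}$ with $c>0$. These operators commute, and $e^{-tH_{\rm osc}}(x,x)\le(2\pi t)^{-3/2}$. Summing over $t=\beta,2\beta,\dots$ gives

$$
N_T(\mu)=N_c+\chi\mu+O(T\ln T),\qquad \|\rho_\mu\|_\infty\le CT^{3/2}. \tag{16}
$$

The same sums show that the variance of the atom number is $O(T^3)$.

The exchange term is bounded by the direct one. Hence increasing the density matrix from $\gamma'$ to $\gamma$ raises $W_T$ by an amount between 0 and $8\pi a\|\rho_\gamma\|_\infty{\rm tr}(\gamma-\gamma')$. Put $G(\mu)=\Omega(\mu)+\mu N+W_T(\mu)$. From $\Omega'=-N_T$ and Eqs. (7) and (16) we obtain, uniformly in the allowed range of $\nu$,

$$
a[G(s_N+\nu)-G(s_N)]=\nu s_N-\tfrac12\kappa_N\nu^2+o(1)\,(1+\kappa_N|\nu|). \tag{17}
$$

We define $F_*=G(s_N)$. A change of $\Lambda$ alters $F_*$ by $O(T\ln T+aT^{5/2})=o(1/a)$, so we may enlarge $\Lambda$ freely.

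Let $A$ be a finite Hermitian matrix in the eigenbasis of $h$, and let $F_N(A)$ be the free energy with $h$ replaced by $h+A$. We will show that

$$
a[F_N(A)-F_*]\to m_A:=\min\left\{\mathcal F_\omega[\psi]+\langle\psi,A\psi\rangle\right\}. \tag{18}
$$

We always take $\Lambda$ so large that $A=PAP$.

For the upper bound we use a trial state of the type employed in Ref. [7]. Let $\psi\ne0$ be a finite combination of eigenfunctions of $h$ that nearly attains $m_A$. Choose

$$
\mu=s_N+(s_N-\|\psi\|^2)/\kappa_N\quad\text{if }\kappa>0,\qquad \mu=s_N\quad\text{if }\kappa=0 .
$$

Enlarge $\Lambda$ so that $P\psi=\psi$ and $|\mu|\le\Lambda-1$. By Eq. (16), $a[N-N_T(\mu)]\to\|\psi\|^2$.

Condition the ideal gas in the modes $Q$ on its atom number $k$ satisfying $|k-N_T(\mu)|\le T^{8/5}$. Put the remaining $N-k$ atoms in the orbital $\psi/\|\psi\|$. Then $a(N-k)=\|\psi\|^2+o(1)$ for every allowed $k$. The exponential Chebyshev inequality with parameter $\pm T^{-3/2}$, together with the variance bound, shows that the conditioning event has probability $p\ge1-Ce^{-T^{1/10}}$.

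The one-body energy and the entropy of this state contribute

$$
\Omega(\mu)+\mu N-T\ln p+a^{-1}\left[\langle\psi,(h+A-\mu)\psi\rangle+o(1)\right].
$$

Only interaction terms conserving $k$ have nonzero expectation, and there are three of them:

- The interaction within the condensate is at most $a^{-1}[2\pi\int|\psi|^4+o(1)]$, by Young's inequality.
- The interaction within the cloud is at most $W_T(\mu)/p=W_T(\mu)+o(1/a)$, because $\hat W\ge0$.
- The direct and exchange terms between the two are at most $Ca^{-1}\cdot a\|\rho_\mu\|_\infty=o(1/a)$.

Adding these and using Eq. (17) gives $\limsup a[F_N(A)-F_*]\le m_A$.

For the lower bound we convert the interaction into a problem about Poisson points. For an integrable $\rho\ge0$ define

$$
W[\rho]=\tfrac12\iint v(x-y)\rho(x)\rho(y),\qquad \Phi[\rho]=-T\ln\mathbb E\,e^{-\beta\hat W},
$$

where the positions form a Poisson process of intensity $\rho$. A coherent state $|\phi\rangle$ has this position distribution with $\rho=|\phi|^2$. Therefore $\langle\phi|e^{-\beta\hat W}|\phi\rangle=e^{-\beta\Phi[|\phi|^2]}$.

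Since $v\ge0$, we have $\Phi\ge0$ and $\Phi[\rho_1+\rho_2]\ge\Phi[\rho_1]+\Phi[\rho_2]$. In particular $\Phi$ is increasing. We also have the following form of Janson's inequality [9]:

$$
\Phi[\rho]\ge\frac12\iint\frac{v(x-y)\rho(x)\rho(y)}{1+\beta\,[v(x-y)+v*\rho(x)+v*\rho(y)]}. \tag{19}
$$

To prove it, let $\mathbb E_t$ be the expectation tilted by $e^{-t\hat W}$, and let $Y_x=\sum_iv(x-x_i)$. The Mecke formula for Poisson processes [10] gives

$$
\mathbb E_t\hat W=\tfrac12\iint v(x-y)\rho(x)\rho(y)\,e^{-tv(x-y)}\,\mathbb E_te^{-t(Y_x+Y_y)},
$$

$$
\mathbb E_tY_x=\int v(x-y)\rho(y)\,\mathbb E_te^{-tY_y}\,dy\le v*\rho(x).
$$

Apply Jensen's inequality to the first line and insert the result in $\beta\Phi=\int_0^\beta\mathbb E_t\hat W\,dt$. Then $(1-e^{-y})/y\ge1/(1+y)$ gives Eq. (19). The argument applies to any bounded, nonnegative, symmetric pair kernel.

We treat the center of the trap and the outer region separately. For a ball $B$ around the origin put $\Phi_B[\rho]=a\Phi[\rho1_B/a]$. Define also

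$$
J_R(t)=\max_{|\nu|\le R}\left(-\nu t-\tfrac12\kappa_N\nu^2\right),
$$

which is nonnegative and $R$-Lipschitz. We claim that for every $\tau>0$ there are $\epsilon>0$, $R$, $B$ and $C_1$ such that, for large $N$ and all functions $\psi$ and $\alpha$,

$$
\begin{aligned}
&\langle\psi,(h+A-s_N)\psi\rangle+J_R(\|\psi\|^2-s_N)+\Phi_B[|\psi+\alpha|^2]\\
&\qquad\ge m_A-\tau+\epsilon\|\psi\|_*^2-C_1\int_B|\alpha|^2 .
\end{aligned}\tag{20}
$$

We first show that the left side is coercive. Choose a ball $B_0$ and a constant $c_0$ with

$$
\tfrac14(h+1)+\tfrac12c_01_{B_0}\ge|s|+\|A\|+2 .
$$

Cover $B_0$ by $O(\ell^{-3})$ disjoint cubes so small that $v\ge v_0=ca\ell^{-3}$ within each cube. Replace $v$ by $v_0$ within cubes and by zero between them. By Eq. (19), a cube of mean occupation $M$ then contributes at least

$$
\frac{v_0M^2/2}{1+\beta v_0+2\beta v_0M}\ge\tfrac18\min(v_0M^2,\,TM)\ge c_0M-\frac{2c_0^2}{v_0},
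$$

once $\beta v_0\le1$ and $T\ge8c_0$. Summing over the cubes gives $\Phi_B[\rho]\ge c_0\int_{B_0}\rho-C$ for every $B\supset B_0$. Now $|\psi+\alpha|^2\ge\frac12|\psi|^2-|\alpha|^2$. Hence the left side of Eq. (20) is at least $\frac34\|\psi\|_*^2-c_0\int_B|\alpha|^2-C$, with $C$ independent of $B$ and $R$.

Suppose the claim is false. There is then a sequence of violations $(\psi_i,\alpha_i)$ with $\epsilon\to0$, along which $N$, $R$, $C_1$ and the radius of $B$ tend to infinity. Coercivity shows that $\|\psi_i\|_*$ is bounded and that $\alpha_i1_B\to0$ in $L^2$. Passing to a subsequence, $\psi_i\to\psi$ weakly in $\|\cdot\|_*$ and strongly in $L^2$.

For a fixed ball $B'$ and a fixed $M$, the functions $\min(|\psi_i+\alpha_i|^2,M)1_{B'}$ converge in $L^2$. Apply Eq. (19) to these functions divided by $a$. The denominator tends to 1 uniformly, and $\ell\to0$. Monotonicity of $\Phi$ therefore gives

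$$
\liminf\Phi_B[|\psi_i+\alpha_i|^2]\ge2\pi\int_{B'}\min(|\psi|^2,M)^2 ,
$$

and we may let $B'$ and $M$ increase to infinity. Testing with fixed values of $\nu$ shows that $\liminf J_R$ is at least the last term of Eq. (9). The left side of Eq. (20) thus has lower limit at least $m_A$. This contradicts the violations and proves the claim.

In the outer region, let $\phi$ be any field and put $\rho=|\phi|^2$. The function

$$
\tilde\rho=\left(|\phi|-|\psi|/\sqrt a\right)_+^2\,1_{B^c}
$$

lies below both $\rho$ and $|\phi+\psi/\sqrt a|^21_{B^c}$. It satisfies $\rho-\tilde\rho\le\rho1_B+2|\phi||\psi|/\sqrt a$. Apply Eq. (19) to $\tilde\rho$, using $1/(1+y)\ge1-y$ and

$$
W[\tilde\rho]\ge W[\rho]-\int(\rho-\tilde\rho)\,v*\rho .
$$

Bound the term linear in $\psi$ by the Schwarz inequality with weight $1+x^2$. The result is

$$
a\Phi\left[|\phi+\psi/\sqrt a|^21_{B^c}\right]\ge aW[\rho]-aD[\rho]-\frac\epsilon3\|\psi\|_*^2, \tag{21}
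$$

$$
D[\rho]=\beta\|v\|_\infty W[\rho]+\int_B\rho\,v*\rho+\int\left(\beta+\frac{C}{1+x^2}\right)\rho\,(v*\rho)^2 .
$$

From now on $\phi$ is the centered complex Gaussian field with covariance $\gamma_\mu$. Wick's theorem gives $\mathbb EW[\rho]=W_T(\mu)$. It also bounds the expectation of a product of two or three factors $\rho$ by 2 or 6 times the product of their means.

Splitting the integral at $x^2=T$ and using Eq. (16) gives $\int\rho_\mu/(1+x^2)\le CT^2$. Consequently

$$
a\,\mathbb ED\le C\left(a^3T^{7/2}\ell^{-3}+a^2T^3+a^3T^5\right)\to0,\qquad a\,\mathbb E\int_B|\phi|^2\le CaT^{3/2}\to0. \tag{22}
$$

We can now bound the partition function. Given $\tau$, fix the constants in Eq. (20) and take $\Lambda\ge\max(8R/\epsilon,\,|s|+R+2)$. The Golden-Thompson inequality gives

$$
e^{-\beta F_N(A)}\le{\rm Tr}_N\left[e^{-\beta\sum_i(h+A)_i}\,e^{-\beta\hat W}\right].
$$

As in earlier free-energy bounds [11], we use coherent states for the low modes. Put $K=P(h+A)P$ and $d={\rm rank}\,P$. On the Fock space of these modes,

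$$
e^{-\beta\sum_iK_i}=\det e^{\beta K}\int\frac{d\xi}{\pi^d}\,e^{-\langle\xi,(e^{\beta K}-1)\xi\rangle}\,|\xi\rangle\langle\xi| .
$$

This holds whatever the sign of $K$, as one checks mode by mode in the number basis. It bounds the partition function by $\det e^{\beta K}\int I(\xi)\,d\xi/\pi^d$, where $I(\xi)$ denotes the integrand after the trace is taken.

For each $\xi$ we choose its own chemical potential $\mu=s_N+\nu$. Here $\nu$ attains the maximum in $J_R(n-s_N)$, with $n=a\|\xi\|^2$. In particular $\kappa_N|\nu|\le|n-s_N|$.

Let $\mathcal N$ be the number operator. On the $N$-particle sector we may insert $e^{\beta\mu(\mathcal N-N)}=1$, and dropping the restriction to that sector then increases the trace. The insertion replaces $\xi$ by $\xi'=e^{\beta\mu/2}\xi$. It turns the modes $Q$ into the ideal gas at chemical potential $\mu$, whose state is $\mathbb E|\phi\rangle\langle\phi|$ [12]. Using $e^y-1\ge y$, we find

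$$
-T\ln I(\xi)\ge\Omega(\mu)+\mu N+\langle\xi',(K-\mu)\xi'\rangle-T\ln\mathbb E\,e^{-\beta\Phi[|\xi'+\phi|^2]}. \tag{23}
$$

The last term is handled by Talagrand's transport inequality [13]; related variational bounds are used for classical fields in Ref. [14]. The inequality states that any probability law with relative entropy $S$ with respect to the law of $\phi$ can be realized as the law of $\phi+\theta$, with a random shift satisfying $\mathbb E\langle\theta,\gamma_\mu^{-1}\theta\rangle\le S$. We apply it to the law tilted by $e^{-\beta\Phi}$. On the range of $Q$ we have $\gamma_\mu^{-1}\ge\beta(h-\mu)$. With $\psi=\sqrt a(\xi'+\theta)$, we obtain

$$
-aT\ln I(\xi)\ge a[\Omega(\mu)+\mu N]+\mathbb E\left\{\langle\psi,(h+A-\mu)\psi\rangle+a\Phi\left[|\phi+\psi/\sqrt a|^2\right]\right\}. \tag{24}
$$

Split $\Phi$ into its parts inside and outside $B$ by superadditivity. Use Eqs. (21) and (22) for the outer part. The term $W_T(\mu)$ so produced completes $G(\mu)$, which we expand by Eq. (17). The terms containing $\nu$ then combine into

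$$
\nu s_N-\tfrac12\kappa_N\nu^2-\nu\|\psi\|^2\ge J_R(\|\psi\|^2-s_N)-2R\,\big|\|\psi\|^2-n\big| .
$$

Since $\|Q\psi\|^2\le\|\psi\|_*^2/\Lambda$ and $\|P\psi\|^2=e^{\beta\mu}n$, the last term costs at most $(\epsilon/3)\|\psi\|_*^2$ for large $N$.

What remains is the left side of Eq. (20), with $\alpha=\sqrt a\,\phi$. One third of the term $\epsilon\|\psi\|_*^2$ is left over, and it absorbs the error $o(1)\kappa_N|\nu|$. Uniformly in $\xi$, therefore,

$$
-aT\ln I(\xi)\ge aF_*+m_A-\tau-o(1)+\epsilon n/4 .
$$

The integral over $\xi$ contributes a factor $(4T/\epsilon)^d$, which is negligible because $aT\ln T\to0$. As $\tau$ is arbitrary, Eq. (18) follows, and with it Eq. (10).

To obtain Eq. (11) we argue as in Ref. [2]. Concavity gives $F_N(tA)\le F_N+t\,{\rm tr}A\gamma_N$. Use Eq. (18) and let $t\downarrow0$. By compactness,

$$
\liminf a\,{\rm tr}A\gamma_N\ge\min\left\{\langle\psi,A\psi\rangle:\ \psi\text{ minimizes }\mathcal F_\omega\right\}.
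$$

Applied to $\pm A$, this bounds every matrix element of $a\gamma_N$, so limits exist along subsequences. The minimizers form a compact subset of $L^2$. The matrices on the right of Eq. (11) therefore form a compact convex set under entrywise convergence. By the last inequality no finite matrix $A$ separates a limit from this set, so every limit belongs to it. This proves (I).

We turn to (II). Let $\eta_n$ be the positive minimizer for $e_0(n)$. For $\|\psi\|^2=n$,

$$
\mathcal E_\omega[\psi]-e_0(n)=\langle\psi,[h+4\pi\eta_n^2-e_0'(n)]\psi\rangle+2\pi\int(|\psi|^2-\eta_n^2)^2 .
$$

The operator in brackets is nonnegative on $L_z=0$, where $\eta_n$ is its ground state. On the other sectors it is at least $\omega_\perp-\omega-e_0'(n)$. Since $e_0'(n)\to0$ as $n\to0$, we have $f>0$.

Seiringer proved that for $0<\omega<\omega_\perp$ and all sufficiently large $n$, no minimizer for $e_\omega(n)$ is an eigenfunction of $L_z$ [15]. Hence $e_\omega(n)<e_0(n)$ for all large $n$, and $f<\infty$.

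A nonzero minimizer of $\mathcal F_\omega$ with $\|\psi\|^2=n$ obeys

$$
h\psi+4\pi|\psi|^2\psi=\mu\psi,\qquad s=\frac{n+\kappa\mu}{1+\kappa}. \tag{25}
$$

For $\eta$ we have $\mu=e_0'(n)$, so its norm increases continuously from 0 to $\infty$ with $s$. The value $s$ is vortical whenever this norm satisfies $e_\omega(n)<e_0(n)$. This gives the upper bound in Eq. (13) and the statement on large $s$.

Conversely, a minimizer at a vortical $s$ must have $e_\omega(n)<e_0(n)$, so $n\ge f$. The ratio $e_\omega(n)/n$ is increasing, and $e_\omega(f)=e_0(f)$ by continuity. Hence $\mu\ge e_\omega(n)/n\ge e_0(f)/f$, and Eq. (25) gives the lower bound.

Finally, for $\kappa>0$ the functional depends on $s$, apart from a constant, only through $-(1+1/\kappa)s\|\psi\|^2$. Adding the minimality inequalities at $s_1$ and $s_2$ gives $(s_2-s_1)(n_2-n_1)\ge0$. For $\kappa=0$ monotonicity is immediate. This proves (II).

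To prove (III), put $\psi=\sqrt\delta\,\varphi$ and $\sigma=(1+1/\kappa)s/\delta$. Up to a constant, $\mathcal F_\omega/\delta^2$ equals

$$
\langle\varphi,(h/\delta-\sigma)\varphi\rangle+2\pi\int|\varphi|^4+\frac{\|\varphi\|^4}{2\kappa}. \tag{26}
$$

For bounded $\sigma$, the confinement and the quartic term bound $\|\varphi\|$ for all minimizers. Equation (2) then gives $\langle n_+\rangle=O(1)$ and $\langle n_-+n_z\rangle=O(\delta)$. As $\delta\to0$, minimizers therefore converge along subsequences, in $L^2\cap L^4$, to minimizers of (26) within the lowest Landau level, the span of the $\varphi_k$.

In that space write $\varphi=\sqrt n\,g$ with $\|g\|=1$, and set

$$
j=\langle g,L_zg\rangle,\qquad U=\frac{\int|g|^4}{\int\varphi_0^4},\qquad u_0=2\pi\!\int\varphi_0^4=\frac1{\sqrt{2\pi}},\qquad b=\frac1{2\kappa u_0}.
$$

Then (26) becomes $(j-\sigma)n+u_0(U+b)n^2$. Its minimum over $n$ is $-(\sigma-j)_+^2/[4u_0(U+b)]$.

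The states $\varphi_0$ and $\varphi_1$ have $(j,U)=(0,1)$ and $(1,\frac12)$. Since $r^2=(\frac12+b)/(1+b)$, they tie at $\sigma_v=1/(1-r)$. There the ratio of their optimal values of $n$ is $1/r$.

To exclude all other states we use two inequalities,

$$
U\ge1-\frac j2,\qquad U\ge\frac7{10}-\frac j5 . \tag{27}
$$

The first is known [16,17]. Schwinte's classification of its equality cases shows that $\varphi_1$ is, up to a phase, the only state with $(j,U)=(1,\frac12)$ [17]. He also proved an inequality of the second type with an unspecified slope. The explicit slope we need follows from a positivity argument in the spirit of linear programming bounds [18].

Let $\hat c$ be the lowering operator of $n_+$. For two atoms in the state $g\otimes g$, let $p_m$ be the occupation distribution of the relative mode $\hat c_r=(\hat c_1-\hat c_2)/\sqrt2$. Only even $m$ occur. The contact interaction projects on $m=0$, so $U=p_0$. Moreover $\sum mp_m=j-|\langle g,\hat cg\rangle|^2\le j$. For complex $y$,

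$$
\langle e^{y\hat c_r^\dagger-\bar y\hat c_r}\rangle=\left|\langle g,e^{(y\hat c^\dagger-\bar y\hat c)/\sqrt2}g\rangle\right|^2\ge0 .
$$

Averaging over the circle $|y|^2=2$ gives $\sum p_mL_m(2)\ge0$, where $L_m$ are the Laguerre polynomials. For $m=0,2,4,6$ their values are $1,-1,\frac13,\frac{37}{45}$, and $|L_m(2)|\le e$ for all $m$. Hence, for every even $m$,

$$
\delta_{m0}-\frac7{10}+\frac m5\ge\frac3{10}L_m(2).
$$

Averaging with the weights $p_m$ proves the second inequality in (27).

At $\sigma=\sigma_v$, a state can tie with or beat $\varphi_0$ only if

$$
U\le q(j):=(1+b)\,[1-(1-r)j]_+^2-b .
$$

The function $q$ is convex and nonincreasing, and strictly convex on a neighborhood of $[0,1]$. It has $q(0)=1$ and $q(1)=\frac12$.

We also have $q(\frac72)\le0$. This is immediate if $1-r\ge\frac27$. Otherwise,

$$
q(\tfrac72)=-\frac34+\frac{35}4\,\frac{1-r}{2(1+r)}\le-\frac34+\frac{35}{48}<0 .
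$$

The two lines in (27) join the points $(0,1)$, $(1,\frac12)$ and $(\frac72,0)$, and $U>0$ always. It follows that $U>q(j)$ except for $\varphi_0$ and $\varphi_1$. So $\varphi_0$ is the only optimal shape for $0<\sigma<\sigma_v$, these two states are the only optimal shapes at $\sigma_v$, and $\varphi_1$ beats $\varphi_0$ for $\sigma>\sigma_v$.

It remains to show that a minimizer close to $\varphi_0$ is exactly vortex-free. Suppose that $\delta\to0$, $\sigma\to\sigma_\infty\in[0,\sigma_v]$ and $\varphi\to\sqrt{n_0}\,\varphi_0$. The chemical potential $\sigma-\|\varphi\|^2/\kappa$ in the Euler-Lagrange equation of (26) tends to

$$
\bar\mu=2u_0n_0=\frac{\sigma_\infty}{1+b}\le2(1+r)<4 .
$$

Write $\varphi=\varphi^0+\varphi^\perp$, where $\varphi^0$ is the component with $L_z=0$. Suppose $\varphi^\perp\ne0$ along the sequence, and let $g^\perp=\varphi^\perp/\|\varphi^\perp\|$ and $\varphi^{(t)}=\varphi^0+t\varphi^\perp$. Projecting the equation on $g^\perp$ gives

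$$
\langle g^\perp,hg^\perp\rangle/\delta+4\pi\int_0^1\!dt\!\int\left[2|\varphi^{(t)}|^2|g^\perp|^2+{\rm Re}\left(\varphi^{(t)}\,\overline{g^\perp}\right)^2\right]=\bar\mu+o(1).
$$

The integral is nonnegative. Hence a subsequence of $g^\perp$ converges in $L^2\cap L^4$ to a unit vector $\sum_{k\ge1}g_k\varphi_k$. In the limit the last term of the integrand drops out by angular integration, and $\int\varphi_0^2|\varphi_k|^2=2^{-k}\int\varphi_0^4$. We obtain

$$
\sum_{k\ge1}|g_k|^2\left[k-\bar\mu\,(1-2^{1-k})\right]\le0 .
$$

Every bracket is positive for $\bar\mu<4$, which is a contradiction. Thus $\varphi$ is axially symmetric for small $\delta$, and the minimizer is $\eta$.

This shows that vortical values of $\sigma$ cannot accumulate below $\sigma_v$ as $\delta\to0$. Any fixed $\sigma>\sigma_v$ is vortical for small $\delta$, since $\varphi_1$ beats $\varphi_0$ there. Equation (15) follows.

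For small $\delta$ and $\sigma$ near $\sigma_v$, every minimizer is either $\eta$ or close to the optimal multiple of $\varphi_1$. Approaching $s_v$ through vortical values yields a minimizer of the second kind at $s_v$. By continuity $\eta$ is also a minimizer there. Elliptic regularity makes the convergence to $\varphi_1$ locally uniform, so the phase winds once around the axis. This proves (III).

The effect found here is not confined to extreme parameters. The example of Ref. [3], with $N=10^4$ and $a/a_{ho}=7.36\times10^{-3}$, already has $\kappa_N\simeq5$ near $T_c$. There $a^3T^5$ is of order one, so our asymptotic statements serve only as a guide.

Several questions remain open. The proof requires a soft potential and does not cover hard cores. It keeps $\omega$ fixed as $N\to\infty$, so it does not resolve the maximum of $T_v$, which moves to slow rotation as $Na$ grows. Away from fast rotation, we have identified the vortical phase by the angular momentum of the condensate, and we have not shown that the vortical values of $s$ form a single interval. Finally, the restriction $a\ll N^{-5/9}$ comes from the second-order interaction energy of the cloud in Eq. (22). We expect, but have not proved, that Eq. (14) persists for larger $a$ once $T_*$ is replaced by the interacting condensation temperature. It should fail when $aT\sim1$, where the energy of the vortex is comparable to $T$ and the transition is smeared by fluctuations.

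---

[1] K. W. Madison, F. Chevy, W. Wohlleben and J. Dalibard, Phys. Rev. Lett. **84**, 806 (2000); A. L. Fetter, Rev. Mod. Phys. **81**, 647 (2009).

[2] E. H. Lieb and R. Seiringer, Commun. Math. Phys. **264**, 505 (2006).

[3] S. Stringari, Phys. Rev. Lett. **82**, 4371 (1999); cond-mat/9812362.

[4] T. Mizushima, T. Isoshima and K. Machida, Phys. Rev. A **64**, 043610 (2001).

[5] K. Keithley, K. T. Delaney and G. H. Fredrickson, arXiv:2409.07791.

[6] S. Giorgini, L. P. Pitaevskii and S. Stringari, J. Low Temp. Phys. **109**, 309 (1997); M. Naraschewski and D. M. Stamper-Kurn, Phys. Rev. A **58**, 2423 (1998); R. J. Dodd, K. Burnett, M. Edwards and C. W. Clark, cond-mat/9712286.

[7] A. Deuchert, R. Seiringer and J. Yngvason, Commun. Math. Phys. **368**, 723 (2019).

[8] S. Grossmann and M. Holthaus, Z. Naturforsch. A **50**, 921 (1995); W. Ketterle and N. J. van Druten, Phys. Rev. A **54**, 656 (1996).

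[9] S. Janson, Random Struct. Algorithms **1**, 221 (1990).

[10] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chap. 4.

[11] R. Seiringer, Commun. Math. Phys. **279**, 595 (2008).

[12] R. J. Glauber, Phys. Rev. **131**, 2766 (1963). The resulting description of thermal bosons as Poisson points with a random intensity is due to O. Macchi, Adv. Appl. Probab. **7**, 83 (1975).

[13] M. Talagrand, Geom. Funct. Anal. **6**, 587 (1996); for infinite dimensions, D. Feyel and A. S. Üstünel, Probab. Theory Relat. Fields **128**, 347 (2004).

[14] N. Barashkov and M. Gubinelli, Duke Math. J. **169**, 3339 (2020).

[15] R. Seiringer, J. Phys. A **36**, 9755 (2003), Theorem 1; math-ph/0306022.

[16] M. Lewin and R. Seiringer, J. Stat. Phys. **137**, 1040 (2009).

[17] V. Schwinte, arXiv:2303.03902; see also P. Gérard, P. Germain and L. Thomann, arXiv:1709.04276.

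[18] H. Cohn and N. Elkies, Ann. Math. **157**, 689 (2003).
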